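\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ol}{\overline}
\newcommand{\ms}{\mathscr}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Twistors and quartics over a function field]
{Twistors and quartics over the function field of a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda proved that a Moishezon twistor space on $n\CP^2$, $n\ge4$, whose half-anti-canonical system is a pencil is either a generalized LeBrun space or bimeromorphic to a double cover of a scroll of planes, branched along a quartic $h_1h_2h_3h_4=Q^2$. We give a short proof. The equation is found on the generic member of the pencil and is carried to the scroll by clearing denominators, so no direct image sheaf or base locus has to be computed. We also show that, in the second case, the $m$-th power of the half-anti-canonical bundle has only the obvious sections when $m<n-2$. This gives Honda's lower bound for every possible choice of the linear system.
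\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and the main result}
A self-dual conformal structure on an oriented 4-manifold is encoded in a complex threefold $Z$, its twistor space \cite{AHS}. This space is fibered over the 4-manifold by rational curves, the twistor lines, and it has a free anti-holomorphic involution $\sigma$ preserving each of them. We indicate the action of $\sigma$ by a bar and call invariant objects \emph{real}. The bundle $-K_Z$ has a natural square root $F$, of degree two on twistor lines, and $|F|$ is called the \emph{fundamental system}.

Only two compact twistor spaces are K\"ahler \cite{Hi81}, but many are Moishezon. For these the 4-manifold is homeomorphic to $S^4$ or to a connected sum $n\CP^2$ \cite{C91}. On $3\CP^2$, Poon \cite{P92} and Kreussler--Kurke \cite{KK92} described those which are double covers of $\CP^3$, and found that the branch surface has an equation $h_1h_2h_3h_4=Q^2$. For $n\ge4$, the Moishezon spaces with $\dim|F|\ge2$ are the conic bundles of LeBrun \cite{LB91} and Campana--Kreussler \cite{CK98}; see \cite[\S3]{HK17}.

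When $|F|$ is a pencil, Honda found two kinds of spaces. A \emph{generalized LeBrun space} \cite{Ho10,Ho23} is one for which some real irreducible $S\in|F|$ has a non-trivial $\CC^*$-action that preserves a real anti-canonical cycle and fixes two conjugate components of it pointwise. The spaces of the second kind \cite{Ho08,Ho14,Ho15} are double covers of a \emph{scroll of planes} $Y_m\subset\CP^{m+2}$. This is the cone over a rational normal curve in $\CP^m$ whose vertex is a line, called the \emph{ridge}. As usual, the branch divisor of a meromorphic map of degree two means that of the finite double cover given by Stein factorization. The main theorem of Honda's memoir \cite{Ho23} says that there is no third kind.

\begin{theorem}[Honda]\label{thm:main}
Let $Z$ be a Moishezon twistor space on $n\CP^2$, $n\ge4$, with $\dim|F|=1$, and assume that it is not a generalized LeBrun space. Then for some $m\ge2$ there is an $(m+2)$-dimensional sub-system of $|mF|$ whose meromorphic map $\Phi:Z\to\CP^{m+2}$ has the following properties.
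\begin{itemize}
\item Its image is the scroll $Y_m$.
\item It has degree two over $Y_m$, and its branch divisor is cut out on $Y_m$ by a quartic hypersurface.
\item This hypersurface has an equation $h_1h_2h_3h_4=Q^2$, with $h_a$ linear and $Q$ quadratic.
\end{itemize}
Every $m$ for which such a sub-system exists satisfies $m\ge n-2$.
\end{theorem}

Our purpose is to give a short proof of this theorem which uses no result of \cite{Ho23}. In that memoir the inequality is derived for the particular sub-system constructed there. We deduce it from the following stronger statement, which was known for one family of these spaces \cite[Proposition 2.3]{Ho15}.

\begin{theorem}\label{thm:bound}
If $Z$ is as in Theorem \ref{thm:main} and $0<m<n-2$, then $H^0(mF)=\operatorname{Sym}^mH^0(F)$. In particular $|mF|$ maps $Z$ onto a curve.
\end{theorem}

\subsection{Outline of the proof}
We begin as Honda does. A smooth real member of $|F|$ contracts to a weak del Pezzo surface of degree two. On this surface there are four divisor classes of degree one, with sum $-2K$, which extend over the pencil. The contraction and the classes are taken from \cite[\S\S2.5, 5.3]{Ho23}, and Section \ref{s:surface} gives direct proofs of what we need about them.

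Honda next determines a direct image sheaf on the parameter line of the pencil, studies the base curves on the reducible members, constructs reducible members of $|mF|$, and finds a quadric through the double curves of the branch divisor. We replace these steps by linear algebra over the function field $\KK$ of the parameter line (Section \ref{s:quartic}). If $T$ is the product of sections of the four classes and $T'$ is the product for the conjugate classes, the required equation is the identity
\[
\Big(\frac{T-T'}2\Big)^2=\Big(\frac{T+T'}2\Big)^2-TT'.
\]
For a single plane quartic this is the classical equation attached to four syzygetic bitangents \cite[\S6.1]{Do}. It passes to the scroll provided that its leading coefficients are constant. They are, because the restriction to the base curve of a line bundle on $Z$ does not depend on the member of the pencil. This restriction is the period invariant of \cite{Lo81,GHK}.

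The saving comes from leaving $m$ free, as the theorem allows. Our construction works for all sufficiently large $m$. It does not recover the finer information in \cite{Ho23} on the specific value of $m$ used there.

Section \ref{s:bound} proves Theorem \ref{thm:bound} and is independent of Section \ref{s:quartic}. We count the zeros of a leading coefficient of a section along the base curve. The tool is an elementary case of the convexity of tropicalized regular functions, an idea familiar from log Calabi--Yau geometry (see \cite{Ma16}).

\section{The fundamental system and its real members}\label{s:surface}
\subsection{The pencil and its base curve}
From now on $Z$ is as in Theorem \ref{thm:main}. We use the following known facts about twistor spaces.
\begin{itemize}
\item[(F1)] $\Pic Z\simeq H^2(Z,\ZZ)$, and $F$ is big. The pull-backs $\xi_1,\dots,\xi_n$ of an orthonormal basis of $H^2(n\CP^2,\ZZ)$ satisfy $\xi_a^2.F=-2$, and $\xi_a.\xi_b.F=0$ for $a\ne b$ (\cite{Hi81,P88}; see \cite[\S2]{Kr98}).
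\item[(F2)] A general member of $|F|$ is irreducible. A real irreducible member $S$ is smooth, with $F|_S\simeq-K_S$. It is obtained from $\CP^1\times\CP^1$, with a real structure preserving both rulings, by blowing up a pair of conjugate points $n$ times (\cite{PP94}, \cite[\S3]{Kr98}, \cite[\S3]{HK17}).
\item[(F3)] The base curve $C$ of $|F|$ is the unique anti-canonical divisor on each such $S$. It is a smooth elliptic curve or a cycle of smooth rational curves $C_j$, $j\in\ZZ/2k$, with $\ol C_j=C_{j+k}$ (\cite[Proposition 3.6]{Kr98}, \cite[Proposition 3.1]{HK17}).
\item[(F4)] In the second case, for each node $z_j=C_{j-1}\cap C_j$ some member of $|F|$ is a sum of two divisors whose intersection is the twistor line through $z_j$ and $\ol z_j$. The members obtained for $j=1,\dots,k$ are distinct (\cite[Proposition 3.7]{Kr98} and its proof).
\end{itemize}
The letter $S$ always denotes a real irreducible member. We fix a real basis $u_0,u_1$ of $H^0(F)$.

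\subsection{Structure of a real irreducible member}
\begin{proposition}\label{prop:contract}
The curve $C$ is a cycle. For some $r\in\{1,2,3\}$ there is a sequence
\[
S=S_n\longrightarrow S_{n-1}\longrightarrow\dots\longrightarrow S_r,
\]
each map contracting two conjugate $(-1)$-components of the cycle, such that the cycle on $S_r$ has two components, both of self-intersection $2-r$. In particular $k=n-r+1$.
\end{proposition}

\begin{proof}
Since $h^0(lF)-h^0((l-1)F)\le h^0(-lK_S)$ and $F$ is big, the anti-canonical class is big on $S$ and on all its blow-downs. The components of an anti-canonical curve therefore cannot have a negative semi-definite intersection matrix. As $C^2=8-2n\le0$, the curve $C$ is not elliptic. For the same reason, at every stage of the contraction some component $B$ of the cycle has $B^2\ge-1$.

We claim that a cycle with at least four components arising in this way has no component with $B^2\ge0$. Suppose it has one. Since $B\cap\ol B=\emptyset$, the Hodge index theorem gives $B^2=0$, so $B$ and $\ol B$ are fibers of a ruling. The two neighbors of $B$ are sections and must meet $\ol B$. Hence the cycle is $B+A+\ol B+\ol A$, with disjoint sections $A,\ol A$. A $(-1)$-curve in a fiber meets $A+\ol A$ exactly once, by adjunction, so contracting it preserves this description. The surface thus arises from a $\CP^1$-bundle by successively blowing up points on two disjoint sections. The fiberwise $\CC^*$-action fixing these sections lifts through these blow-ups, and through the blow-ups of nodes leading to $S$. Then $Z$ is a generalized LeBrun space, contrary to assumption.

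So we can contract conjugate $(-1)$-components until two components remain. Call the resulting surface $S_r$. From $K_{S_r}^2=8-2r$, both components have self-intersection $2-r$, and bigness gives $r\le3<n$. On $S_{r+1}$ their self-intersection is $-r$, so the claim gives $r\ge1$.
\end{proof}

The numbers $C_j^2=F.C_j-2$ do not depend on $S$, so we contract the same components on every $S$. Let $D$ be the cycle on $S_3$. Blowing up from $S_r$, we see that $D=H+\ol H$, where $H$ is a chain with self-intersections
\[
(-1),\qquad(-1,-2),\qquad(-1,-2,-2)\qquad\text{for }r=3,2,1.
\]
Let $L$ be its $(-1)$-component. We also write $L$ for its strict transform in $S$, and $D,H$ for the pull-backs to $S$. The latter are combinations of the $C_j$ whose coefficients do not depend on $S$. We have $D^2=2$, $D.H=1$, $H^2=-1$ and $H.\ol H=2$.

As $D=-K_{S_3}$ is nef, $S_3$ is a weak del Pezzo surface of degree two. Hence $h^0(D)=3$, $h^0(2D)=7$, and $|D|$ defines a morphism $\phi:S_3\to\CP^2$ of degree two whose branch divisor is a reduced quartic \cite[\S8.3]{Do}. The cycle $D$ is the pull-back of a real line $\bm l$. Both $L$ and $\ol L$ map isomorphically onto $\bm l$. The two nodes on $L$ go to distinct conjugate points $\bm q,\ol{\bm q}$, and the $(-2)$-components are contracted to these points.

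\subsection{Four real lines}
\begin{lemma}\label{lem:xi}
After reordering the $\xi_a$ and changing their signs, the following holds on every $S$. The classes $\xi_1,\xi_2,\xi_3$ come from $S_3$, and
\[
\ol H-H=\xi_1+\xi_2+\xi_3,\qquad \xi_a.H=1,\quad \xi_a.D=0\quad(a=1,2,3).
\]
\end{lemma}

\begin{proof}
By (F2), the classes $\eta\in\Pic S$ with $\ol\eta=-\eta$ form a lattice with an orthogonal basis of $n$ vectors of square $-2$. Conjugation acts on $H^2$ as $-\sigma^*$, so $\ol\xi_a=-\xi_a$. By (F1), the $\xi_a|_S$ are therefore such a basis. The class $\ol H-H$ lies in this lattice and has square $-6$, so it is a signed sum of three of the $\xi_a$. The coefficient of $\xi_a$ is $\xi_a.H$, which is independent of $S$. Also $\xi_a.D=0$, because $D$ is real.

If $e$ is the total transform of an exceptional curve of $S\to S_3$, then $e-\ol e$ has square $-2$ and is orthogonal to $\ol H-H$. So it is $\pm\xi_b$ with $b>3$. For $a\le3$ we get $2\,\xi_a.e=\xi_a.(e-\ol e)=0$, which shows that $\xi_a$ comes from $S_3$.
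\end{proof}

Put $G_a=H+\xi_a$ for $a=1,2,3$, and $G_4=\ol H$. Then
\[
G_a^2=-1,\quad G_a.D=1,\quad \ol G_a=D-G_a,\quad G_1+G_2+G_3+G_4=2D.
\]
By Riemann--Roch on $S_3$, each $G_a$ and each $D-G_a$ is effective.

\begin{proposition}\label{prop:lines}
Let $t_a\in H^0(G_a)$ and $t'_a\in H^0(D-G_a)$ be non-zero, and let $\bm l_a\subset\CP^2$ be the line defined by $t_at'_a\in H^0(D)$.
\begin{itemize}
\item[(i)] The product $t_1t_2t_3t_4$ vanishes on $\ol L$. On $L$ it has simple zeros at the two nodes and no other zero. The same holds for $t'_1t'_2t'_3t'_4$, with $L$ and $\ol L$ exchanged.
\item[(ii)] Each $\bm l_a$ is real, and $\bm l_4=\bm l$. If $\bm l_a\ne\bm l$, there is a smooth point $p_a$ of $C$, lying on $\ol L$, such that $\bm l_a\cap\bm l=\phi(p_a)$ and $G_a|_C\simeq\ms O_C(p_a)$.
\end{itemize}
\end{proposition}

\begin{proof}
We work on $S_3$. The divisor $\Gamma_a$ of $t_a$ has a component not contracted by $\phi$, so it lies in at most one member of $|D|$. Hence $\phi^*\bm l_a=\Gamma_a+\ol\Gamma_a$. Thus $\bm l_a$ is real and $t'_a$ has divisor $\ol\Gamma_a$. The chain $\ol H$ is negative definite, so $\Gamma_4=\ol H$ and $\bm l_4=\bm l$.

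Suppose that $\Gamma_a\supset L$ for some $a\le3$. Then $\bm l_a=\bm l$, so $\Gamma_a$ consists of one component from each conjugate pair in $D$. Therefore $\xi_a=\Gamma_a-H=N-\ol N$, where $N$ is a combination of the $(-2)$-curves in $H$. Since $N.\ol N=0$ and $N^2$ is even, $\xi_a^2$ is divisible by $4$. This contradicts $\xi_a^2=-2$.

So $t_1t_2t_3t_4$ restricts to a non-zero section of degree two on $L$. It vanishes on $\ol L\subset\Gamma_4$, hence on the chains of $(-2)$-curves, where its degree is zero, and hence at both nodes on $L$. This proves (i).

A real line $\bm l_a\neq\bm l$ contains neither $\bm q$ nor $\ol{\bm q}$. Then $\Gamma_a$ meets $D$ transversally at one smooth point $p_a\in L\cup\ol L$. By (i) this point is not on $L$, and (ii) follows.
\end{proof}

\section{Description by a quartic polynomial via relativization}\label{s:quartic}
\subsection{The generic member of the pencil}
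Let $\lambda=u_1/u_0$ and $\KK=\CC(\lambda)$. Blow up $C$ and resolve the singularities. We get a morphism $\tilde f:\tilde Z\to\CP^1$ having the surfaces $S$ as fibers. The exceptional divisor $E_j$ over $C_j$ cuts out $C_j$ on each $S$. Replacing $C_j$ by $E_j$ in $D$ and $H$ gives divisors $\bm D$ and $\bm H$ on $\tilde Z$.

For a line bundle $\ms L$ on $\tilde Z$, let $V(\ms L)$ be the $\KK$-vector space of meromorphic sections whose poles lie in fibers. This is the space of meromorphic sections of $\tilde f_*\ms L$. By Grauert's coherence and base change theorems, it has finite dimension, and a basis of it restricts to a basis of $H^0(S,\ms L|_S)$ for general $S$. Here \emph{general} means real and outside a finite set. An element of $\KK$ is determined by its values at general $S$.

We regard $V(\bm D)$ and $V(2\bm D)$ as spaces of meromorphic functions on $Z$. Their dimensions are $3$ and $7$, and $1\in V(\bm D)$ corresponds to the line $\bm l$. A node of $C$ defines a section of $\tilde f$, so passing through $\bm q$ is a $\KK$-linear condition on $V(\bm D)$, and likewise for $\ol{\bm q}$. We can therefore choose a basis $1,x,y$ of $V(\bm D)$ such that, for general $S$, the line $x=0$ contains $\bm q$ and the line $y=0$ contains $\ol{\bm q}$.

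On general $S$ the map $(1:x:y)$ is $\phi$, and $\bm l$ is the line at infinity. The union of these surfaces is Zariski dense. Hence $\lambda,x,y$ are algebraically independent, and the function field $\CC(Z)$ has degree two over $\KK(x,y)$.

\subsection{The equation over the function field}
\begin{proposition}\label{prop:eq}
After multiplying $x$ by an element of $\KK^*$, we have $\CC(Z)=\KK(x,y,w)$ with
\begin{gather}
w^2=Q^2-h_1h_2h_3h_4,\label{eq:w}\\
Q=xy+g_1x+g_2y+g_3,\qquad h_a=A_ax+B_ay+f_a.\label{eq:normal}
\end{gather}
Here $g_i,f_a\in\KK$, the coefficients $A_a,B_a$ are constants, and $A_4=B_4=0$.
\end{proposition}

\begin{proof}
On $\tilde Z$ put $\ms G_a=\bm H+\xi_a$ for $a\le3$, and $\ms G_4=2\bm D-\ms G_1-\ms G_2-\ms G_3$. These bundles restrict to $G_a$ on every $S$. Choose non-zero $t_a\in V(\ms G_a)$ and $t'_a\in V(\bm D-\ms G_a)$, and set
\[
h_a=t_at'_a\in V(\bm D),\qquad T=t_1t_2t_3t_4,\quad T'=t'_1t'_2t'_3t'_4\in V(2\bm D).
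\]
On general $S$, each of the sections $T,T'$ vanishes on exactly one of $L,\ol L$, by Proposition \ref{prop:lines}~(i). The covering involution exchanges these curves, so $T,T'\notin\KK(x,y)$. The polynomials in $x,y$ of degree at most two form a hyperplane in the $7$-dimensional space $V(2\bm D)$. After multiplying $t'_4$ by an element of $\KK^*$, we may thus assume that $Q=(T+T')/2$ is such a polynomial. Then $w=(T-T')/2=T-Q$ generates $\CC(Z)$ over $\KK(x,y)$ and satisfies \eqref{eq:w}.

It remains to normalize the leading coefficients. On $L$ the sections $2Q$ and $T$ agree, so the conic $Q=0$ meets $\bm l$ exactly at $\bm q$ and $\ol{\bm q}$. The quadratic part of $Q$ is therefore a non-zero multiple of $xy$.

Write $h_a=A_ax+B_ay+f_a$ with coefficients in $\KK$. By Proposition \ref{prop:lines}~(ii), $h_4\in\KK$, and $A_aB_a\ne0$ whenever $h_a\notin\KK$. Suppose $h_a,h_b\notin\KK$. On general $S$, the function $\zeta=x/y$ is a coordinate on $\ol L$ with its zero and pole at the two nodes, and $\zeta(p_a)=-B_a/A_a$. The line bundle
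\[
\ms O_C(p_a-p_b)\simeq(\xi_a-\xi_b)|_C
\]
does not depend on $S$. On $\ol L$ it is trivialized by $(\zeta-\zeta(p_b))/(\zeta-\zeta(p_a))$, and on the other components by $1$. Its class in $\Pic^0C\simeq\CC^*$ is thus the ratio $\zeta(p_b)/\zeta(p_a)$ of the values of this function at the two nodes. So the quotients $B_a/A_a$ agree up to constant factors, and after rescaling $x$ they are all constant.

Finally, divide $w$ and $Q$ by the coefficient of $xy$ in $Q$, and divide each $h_a\notin\KK$ by $A_a$. Equation \eqref{eq:w} is preserved if we absorb these factors in $h_4\in\KK$.
\end{proof}

\subsection{The scroll and the branch divisor}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The poles of $x$ and $y$ on $Z$ lie in finitely many members of the pencil. Choose a non-zero form $P(u_0,u_1)$, of some degree $m\ge2$, so divisible that $Px$ and $Py$ are holomorphic sections of $mF$ and all $Pg_i$ and $Pf_a$ are forms of degree $m$. The $m+3$ sections
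\[
X_j=u_0^{m-j}u_1^j\quad(0\le j\le m),\qquad X_{m+1}=Px,\qquad X_{m+2}=Py
\]
are linearly independent. They define a map $\Phi$ whose image is $Y_m$, with ridge $X_0=\dots=X_m=0$. Since $\Phi^*\CC(Y_m)=\KK(x,y)$, the degree of $\Phi$ is two.

A form of degree $m$ in $u_0,u_1$ is a linear form in $X_0,\dots,X_m$. Because $A_a$ and $B_a$ are constants,
\begin{align*}
\hat h_a&=A_aX_{m+1}+B_aX_{m+2}+(Pf_a),\\
\hat Q&=X_{m+1}X_{m+2}+(Pg_1)X_{m+1}+(Pg_2)X_{m+2}+P\cdot(Pg_3)
\end{align*}
are linear and quadratic forms on $\CP^{m+2}$. They pull back to $Ph_a$ and $P^2Q$. The quartic form $R=\hat Q^2-\hat h_1\hat h_2\hat h_3\hat h_4$ thus pulls back to $(P^2w)^2$, and $\CC(Z)$ is obtained from $\CC(Y_m)$ by adjoining a square root of $R/X_0^4$. So the branch divisor consists of the components of odd multiplicity in the divisor of $R$ on $Y_m$. We have to show that this divisor is reduced.

On the ridge $\hat h_4=0$ and $R=X_{m+1}^2X_{m+2}^2$. Every plane of the scroll contains the ridge, so none of them is a component. Each component therefore cuts a curve on the plane corresponding to a general $S$. On that plane the quartic $R=0$ contains the branch divisor of $\phi$, which is a reduced quartic, so the two coincide. Hence every component has multiplicity one.

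The last assertion of the theorem follows from Theorem \ref{thm:bound}.
\end{proof}

\begin{remark}
Two further properties of the equation, obtained in \cite[\S6]{Ho23}, can also be read off.

(i) Exactly $4-r$ of the $\hat h_a$ vanish on the ridge. Indeed, their number is the multiplicity of $\ol L$ in $\sum\Gamma_a$. Along $H$ the multiplicities of this divisor begin with $0,1$, and they form an arithmetic progression up to $\ol L$ because its degree on the $(-2)$-curves is zero.

(ii) The forms can be chosen real. Take $y=\ol x$ and $h_1,h_2,h_3$ real, so that $B_a=\ol A_a$. After replacing $x,y$ by $A_bx,\ol A_by$ for one $b$ with $A_b\ne0$, each $A_a$ is a constant times a real element of $\KK$, and we divide $h_a$ by that element only. Divide $T,T'$ by the coefficient of $xy$ in $Q$. Since $\ol T\in\KK T'$, the polynomial $\ol Q$ is a multiple of $Q$, and the term $xy$ shows that $\ol Q=Q$. Then $\ol T=T'$, so $h_4$ is real. It remains to take $P$ real.
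\end{remark}

\section{Study of the pluri-system $|mF|$ for small $m$}\label{s:bound}
Let $X\in H^0(mF)$ be a section which is not a form in $u_0,u_1$. We shall show that $m\ge n-2$. Let $u\in H^0(F)$ define a real irreducible member, and let $\ell_1,\dots,\ell_k\in H^0(F)$ define the members in (F4). In this section we put $x=X/u^m$.

\subsection{A leading coefficient along the base curve}
Number the cycle so that $C_0$ and $C_k$ survive on $S_r$. Attach to them the vectors $v_0=(1,0)$ and $v_k=(0,1)$. The curves $C_1,\dots,C_{k-1}$ arise by successively blowing up nodes. To each new curve attach the sum of the vectors of the two curves through the node. We obtain $v_0,\dots,v_k\in\ZZ^2$, and we call $\delta_j=v_j-v_{j-1}$ the \emph{steps}. By induction on the blow-ups, $\det(v_{j-1},v_j)=1$ and
\begin{equation}\label{eq:steps}
\delta_{j+1}=\delta_j-(C_j^2+2)\,v_j=\delta_j-(F.C_j)\,v_j\qquad(0<j<k).
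\end{equation}
Write $v_1=(a_1,1)$ and $v_{k-1}=(1,b_1)$. Then $a_1$ and $b_1$ count the blow-ups at the two nodes on $C_0$, so $F.C_0=4-r-a_1-b_1$.

Suppose that $X$ had multiplicity at least $m$ along both $C_0$ and $C_k$. On general $S$ the function $x$ would then descend to a holomorphic function on $S_r$, and so be constant. After subtracting a form of degree $m$, the section $X$ would vanish on $m+1$ members of $|F|$, and so be zero. This is excluded. We may therefore assume that $X$ has multiplicity $m-d$ along $C_0$, with $d\ge1$.

Away from the nodes, $C_0$ is the transversal intersection $u_0=u_1=0$. The lowest order part of $X$ along it is thus a form of degree $m-d$ in $u_0,u_1$, whose coefficients are sections of $dF$ on $C_0\setminus\{z_0,z_1\}$. Take a coordinate $\alpha$ on $C_0$ with zero $z_1$ and pole $z_0$, and an algebraic frame of $F$ on $C_0\setminus\{z_0\}$. The lowest order part then has a Laurent expansion in $\alpha$. Fix a non-zero term
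\begin{equation}\label{eq:lead}
c(u_0,u_1)\,\alpha^s,\qquad \deg c=m-d.
\end{equation}
As a section of $dF$, the factor $\alpha^s$ has order $s$ at $z_1$ and order $s'=d\,(F.C_0)-s$ at $z_0$. Define integral linear functions on $\RR^2$ by
\begin{align*}
\psi(a,b)&=da+\epsilon b,&\psi(\delta_1)&=-s,\\
\psi'(a,b)&=\epsilon'a+db,&\psi'(-\delta_k)&=-s'.
\end{align*}
Thus $\epsilon=d(1-a_1)-s$ and $\epsilon'=d(1-b_1)-s'$, so that
\begin{equation}\label{eq:sum}
\epsilon+\epsilon'=(r-2)\,d.
\end{equation}
Since $C_{-j}=\ol C_{k-j}$, reversing the orientation of the cycle reverses the order of the $v_j$ and of the $\ell_j$, swaps the two coordinates, and exchanges $\psi$ and $\psi'$. It does not change $c$.

\subsection{Zeros of the leading coefficient}
Write $\ord_ic$ for the multiplicity of $\ell_i$ as a factor of $c$.

\begin{lemma}\label{lem:div}
If the second coordinate of $\delta_i$ is positive, then $\ord_ic\ge\psi(\delta_i)$.
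\end{lemma}

\begin{proof}
We construct a concave function on the half-line $\delta_i+\tau v_0$, $\tau\ge0$, and compare its two ends. Put $t=\ell_i/u$. For $1\le j\le i$ the quotient $\eta_j=\ell_j/u$ is a polynomial of degree one in $t$. We have $\eta_i=t$, and $\eta_j(0)\ne0$ for $j<i$.

\smallskip
\emph{Step 1: the expansion at a node.}
Choose a frame of $F$ near $z_j$ and write $\ell_j=\alpha\beta$, using (F4). As $\alpha\beta$ defines a node on the smooth surface $u=0$, the functions $\alpha,\beta,u$ are coordinates. We let $C_{j-1}$ be the $\alpha$-axis and $C_j$ the $\beta$-axis. At $z_1$ we take the frame and $\alpha$ to extend those chosen on $C_0$.

Substituting $\beta=\eta_ju/\alpha$ expands $x$ in monomials $\alpha^eu^ft^g$. The \emph{weight} of such a monomial is the affine function
\[
\rho\,v_{j-1}+\rho'\delta_j\longmapsto f\rho+e\rho'+g
\]
on $\RR^2$. Now $u^mx$ is a power series in $\alpha,\,u/\alpha,\,t$ if $j<i$, and in $\alpha,\,tu/\alpha,\,u$ if $j=i$. Let $\Pi_j$ be the convex set on which these three monomials have non-negative weight. On $\Pi_j$ let $\nu_j$ be the minimum of the weights of the monomials occurring in $x$. A power series has only finitely many monomials that are minimal for divisibility. So $\nu_j$ is the minimum of finitely many affine functions, and is concave. Since $u$ has weight zero at $\delta_i\in\Pi_i$, we have
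\begin{equation}\label{eq:start}
\nu_i(\delta_i)\ge0.
\end{equation}

For $j<i$ the set $\Pi_j$ is the cone spanned by $v_{j-1}$ and $v_j$, and $\Pi_i$ contains the half-strip $\rho\ge0$, $0\le\rho'\le1$. By hypothesis our half-line is horizontal and of positive height. It therefore runs through $\Pi_i,\dots,\Pi_1$ in turn, crossing the rays spanned by $v_{i-1},\dots,v_1$.

\smallskip
\emph{Step 2: crossing a ray.}
Let $1\le j<i$ and $v=\rho v_j$ with $\rho>0$. At a point of $C_j\setminus\{z_j,z_{j+1}\}$, choose a frame of $F$ and complete $u$ and $\ell_i=tu$ to a coordinate system by a function $\zeta$. Then $x=\sum\theta_{fg}(\zeta)\,u^ft^g$. Choose a non-zero term for which $f\rho+g$ is least. A change of $\zeta$ or of the frame only adds to each term further terms with larger $f$ and no smaller $g$. So the least value is independent of the choices, and $\theta=\theta_{fg}$ is a well-defined holomorphic section of $-fF$ on $C_j\setminus\{z_j,z_{j+1}\}$.

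Taking $\zeta=\alpha$ near $z_{j+1}$ gives the expansion of Step 1. Taking $\zeta=\beta$ near $z_j$ gives it with $\beta=\eta_ju/\alpha$ as a variable in place of $u/\alpha$. Since $\eta_j(0)\ne0$, this merely rescales the terms of least weight at $v$. It follows that $\nu_j(v)=\nu_{j+1}(v)=f\rho+g$ and that $\theta$ is meromorphic at both nodes. If its orders there are $e$ and $e'$, then $(u/\alpha)^eu^ft^g$ occurs at $z_j$ and $\alpha^{e'}u^ft^g$ occurs at $z_{j+1}$. As $\theta$ has no other poles,
\[
e+e'\le-f\,(F.C_j).
\]

Let $W$ and $W'$ be the weights of these two monomials. They agree on $\RR v_j$. By \eqref{eq:steps}, their slopes in the direction $\delta_{j+1}$ are $-e-f\,(F.C_j)$ and $e'$, so $W'\le W$ on $\Pi_{j+1}$. The single affine function $W$ thus bounds both $\nu_j$ and $\nu_{j+1}$ from above, with equality at $v$. Hence the $\nu_j$ glue to a continuous concave function $\nu(\tau)$ on the half-line.

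\smallskip
\emph{Step 3: the two ends.}
All monomials occurring at $z_1$ have $f\ge-d$, so the slope of $\nu$ is at least $-d$ for large $\tau$. By concavity it is at least $-d$ everywhere, and \eqref{eq:start} gives $\nu(\tau)\ge-d\tau$. On the other hand, by \eqref{eq:lead} the monomial $\alpha^su^{-d}t^{\ord_ic}$ occurs at $z_1$, and its weight is $\ord_ic-\psi$. For large $\tau$ we obtain
\[
-d\tau\le\nu(\tau)\le\ord_ic-\psi(\delta_i)-d\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Let $v_g$ and $v_h$, $g<h$, be adjacent at some stage of the blow-ups. If one of $\psi,\psi'$ is positive at both of them, then
\[
\sum_{g<i\le h}\ord_ic\ \ge\ h-g-1.
\]
\end{lemma}

\begin{proof}
By symmetry we may take $\psi$, and we may assume $h>g+1$. Inserting $v+v'$ between $v$ and $v'$ replaces the step $v'-v$ by the steps $v'$ and $-v$. This raises the sum of the positive values of $\psi$ on the steps by $\min\{\psi(v),\psi(v')\}\ge1$. After all $h-g-1$ insertions the sum is at least $h-g-1$. Each step then has the form $v'$ or $-v$. Only those of the first form contribute, and their second coordinate is positive. So Lemma \ref{lem:div} applies to them.
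\end{proof}

\subsection{Proof of the lower bound}
\begin{proof}[Proof of Theorem \ref{thm:bound}]
By symmetry assume $\epsilon\ge\epsilon'$. Then \eqref{eq:sum} gives $2\epsilon\ge-d$, so $\psi$ is positive at $(1,0)$ and $(1,1)$. We cut the sequence $v_0,\dots,v_k$ into at most $4-r$ pieces, each satisfying the inequality of Lemma \ref{lem:count}.
\begin{itemize}
\item If $\epsilon>0$, no cut is needed. By \eqref{eq:sum} this covers $r=3$.
\item If $\epsilon\le0$ and $\epsilon'>-d$, cut at $(1,1)$. Use $\psi$ on the first piece and $\psi'$ on the second. By \eqref{eq:sum} this covers the remaining cases with $r=2$.
\item Otherwise \eqref{eq:sum} forces $r=1$, $\epsilon=0$ and $\epsilon'=-d$, so $\psi=da$ and $\psi'=d(b-a)$. Cut at $(1,1)$ and $(1,2)$. Use $\psi$ on the first two pieces and $\psi'$ on the third. If $(1,2)$ does not occur, the piece from $(1,1)$ to $(0,1)$ is a single step, for which the inequality is trivial.
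\end{itemize}
The forms $\ell_1,\dots,\ell_k$ are pairwise non-proportional, and $k=n-r+1$. Adding the inequalities, we get
\[
m-d=\deg c\ \ge\ \sum_{i=1}^k\ord_ic\ \ge\ k-(4-r)=n-3.
\]
Since $d\ge1$, this gives $m\ge n-2$.
\end{proof}

\end{document}
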